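# The homotopy type of locally conformal Kähler manifolds of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaisman conjectured that a compact locally conformal Kähler manifold with the topology of a Kähler manifold is Kähler. We prove this for manifolds homotopy equivalent to a compact Kähler manifold, in every odd complex dimension $n$, and in every even dimension when $b_1\ne2$. No assumption is made on the rank. We read the Lee class as the character of dilation factors and show that, when this character is generic, the Lee class annihilates $H^1\cup H^{n-1}\cup H^{n-1}$. The case of even $n\ge4$ with $b_1=2$ is not decided here.

## 1. Introduction

Hodge theory leaves strong marks on the topology of a compact Kähler manifold. A *locally conformal Kähler* (LCK) metric becomes Kähler only after local rescalings, and is called *strict* if no global rescaling works. It is natural to ask whether strictness is always visible in the topology.

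Vaisman proved that a compact strict LCK manifold has no Kähler metric for the same complex structure [Va]. He conjectured that the topology already rules one out (see also [DO]). The obstruction he proposed was an odd Betti number of odd index. It is present for surfaces and for LCK manifolds with potential [OV], but Oeljeklaus and Toma showed that it can be absent [OT]. This left the question of whether a strict LCK manifold can have the homotopy type of a compact Kähler manifold. Kokarev and Kotschick restricted the fundamental group, under an extra hypothesis on the metric in dimension at least three [KK]. The recent obstructions of [GO] and [PSY] apply to all LCK manifolds, but concern the given complex structure and not the homotopy type.

Our starting point is the observation of Parton and Vuletescu [PV] that the Lee class is the character of dilation factors of the Kähler cover. We regard this character as a point of an algebraic torus whose dimension is the *rank* of the manifold. It lies in no proper algebraic subgroup. On a Kähler homotopy type it therefore avoids the jump loci of twisted cohomology, and this is what our estimates need. The examples of [PV] also show that one cannot assume the rank to be one.

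The paper is organized as follows. Section 2 recalls presentations and introduces a foliated space on which all ranks behave alike. Section 3 represents classes of degree $n-1$ by closed forms of pure type. Section 4 bounds the energy of classes of degree $n-1$ and $1$, uniformly over a large family of Kähler metrics. Section 5 constructs metrics of this family which are arbitrarily long in the direction of the Lee form. In Section 6 we prove:

**Theorem.** *Let $M$ be a compact LCK manifold of complex dimension $n\ge2$, homotopy equivalent to a compact Kähler manifold. If $n$ is odd, or if $b_1(M)\neq2$, then the metric of $M$ is globally conformal to a Kähler metric.*

The obstruction is a vanishing of cup products, modelled on Popescu-Pampu's theorem for links of isolated singularities [Po]. The use of weights goes back to the analysis on cones and periodic ends [Ch, Ta]. Section 5 borrows mass concentration from [DP], the use of envelopes to bound volumes from [GL], and a smoothing method from [BK]. The external results we use are stated in Section 7.

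## 2. LCK-presentations and admissible potentials

Until Theorem 6.2, $M$ is compact and connected, of dimension $n\ge3$. Its Hermitian form satisfies $d\omega=\theta\wedge\omega$, with $\theta$ closed and not exact. After a conformal change, $dd^c\omega^{n-1}=0$ [Ga]. We put $d^c=i(\bar\partial-\partial)$ and $p^c=i(p^{0,1}-p^{1,0})$. For a real 1-form $p$ and a Hermitian form $\Omega$, one has $n\,p\wedge p^c\wedge\Omega^{n-1}=|p|_\Omega^2\,\Omega^n$.

Let $(K,\Gamma)$ be the minimal presentation of $M$ [GOPP]. On $K$ we have $\theta=-dw$, the form $e^w\omega$ is Kähler, and $\gamma^*w=w+\log\rho(\gamma)$ for $\gamma\in\Gamma$. The dilation character $\rho:\Gamma\to\mathbb R^+$ is injective, so $\Gamma\simeq\mathbb Z^r$, where $r$ is the rank. Up to sign, $\log\rho$ is the Lee class [PV, Theorem 3.1]. Write $L_\sigma$ for the local system of a character $\sigma$.

**Definition 2.1.** The character $\rho$ is *generic* if, for all $k$ and all integers $m\ne0$, the function $\sigma\mapsto\dim H^k(M,L_\sigma)$ on $\operatorname{Hom}(\Gamma,\mathbb C^*)$ is constant near $\rho^m$.

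**Lemma 2.2.** *If $M$ is homotopy equivalent to a compact Kähler manifold, then $\rho$ is generic.*

*Proof.* By (7.1), the characters where some dimension jumps lie in finitely many sets $\{\sigma(\gamma)=1\}$ with $\gamma\ne1$. But $\rho(\gamma)^m\ne1$. ∎

Let $N=M\times\mathbb R$, with coordinate $t$ on the second factor. Setting $t=w+s$ identifies $N$ with a quotient of $K\times\mathbb R$, and the sets $K\times\{s\}$ foliate $N$. **All forms and differential operators on $N$ are taken along the leaves.** Thus a form on $N$ is a $t$-dependent form on $M$, we have $dt=-\theta$, and
$$\omega_0=e^t\omega$$
is Kähler on every leaf. A $2n$-form is integrated first over $M$ and then in $t$, and Stokes' formula holds for compact supports. The slabs $N[a,b]=\{a\le t\le b\}$ are compact whatever the rank.

The *flux* of a closed $(2n-1)$-form $\Psi$ is
$$\operatorname{fl}(\Psi)=\int_N d\chi\wedge\Psi,$$
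where $\chi$ is smooth, equal to $1$ for $t\ll0$ and to $0$ for $t\gg0$. It does not depend on $\chi$, and it vanishes on exact forms. If $\Psi$ comes from $M$, it equals $\int_M\theta\wedge\Psi$.

We write $\|\cdot\|_\Omega$ for the $L^2$ norm on $N$, and $\Delta f=n\,dd^cf\wedge\omega_0^{n-1}/\omega_0^n$. Constants $C,c>0$ may depend on $(M,\omega)$ and on forms fixed in advance. They never depend on the potentials $v$ or on the number $A$ used below.

The equation $dd^c\omega^{n-1}=0$ gives $\Delta e^{-t}=-(n-2)|\theta|_\omega^2e^{-2t}$. So $\varphi\mapsto e^{2t}\Delta(e^{-t}\varphi)$ is an elliptic operator on $M$ whose zero order coefficient is nonpositive and not identically zero. By the maximum principle there is $G=e^{-t}\varphi$, with $0<\varphi\in C^\infty(M)$, such that
$$\Delta G=-e^{-2t}.\tag{2.1}$$
This positive supersolution gives the Hardy inequality
$$\int e^{-t}f^2\,\omega_0^n\le C\|df\|^2_{\omega_0},\qquad f\in C_c^\infty(N).\tag{2.2}$$

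**Definition 2.3.** A smooth function $v\le0$ on $N$ is *admissible* if it vanishes for $t\gg0$, is constant for $t\ll0$, and $\Omega_v=\omega_0+dd^cv\ge0$. Writing $\Omega_v^n=g^n\omega_0^n$, its *defect* is
$$D(v)=\int(1-g)_+\,\omega_0^n.$$

The defect is convex in $v$, because $\det^{1/n}$ is concave.

**Lemma 2.4.** *Let $v$ be admissible.*

1. *We have $\int|\Delta v|\,\omega_0^n\le2nD(v)$, and $\int_{N[\tau,\tau+1]}|v|\,\omega_0^n\le Ce^\tau D(v)$ for every $\tau$.*
2. *Suppose $\Omega=\Omega_v\ge\omega_0/2$, and put $\varrho=\min(1,|dd^cv|_{\omega_0})$. Then $|dd^cv|_\Omega\le C\varrho$, and*
$$\int|\Omega^n-\omega_0^n|+\int\varrho^2(\omega_0^n+\Omega^n)\le CD(v).$$

*Proof.* Let $m\ge g$ be the arithmetic mean of the eigenvalues of $\Omega_v$ with respect to $\omega_0$, so that $\Delta v=n(m-1)$. By Stokes' formula, $m-1$ and $g^n-1$ have integral zero. Their negative parts are at most $(1-g)_+$ and $n(1-g)_+$. This bounds their $L^1$ norms. Also $\int(m-g)\,\omega_0^n\le D(v)$, and pointwise $\varrho^2\le C(m-g+|m-1|)$. This proves (2) and the first half of (1).

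Put $y=e^\tau G$ and $h=-y/(1+y)$. Then $|h|\le1$, and (2.1) gives $\Delta h\ge e^{\tau-2t}(1+y)^{-2}$, which is at least $ce^{-\tau}$ on $N[\tau,\tau+1]$. Finally,
$$\int|v|\,\Delta h\,\omega_0^n=-\int h\,\Delta v\,\omega_0^n\le2nD(v),$$
since the boundary terms as $t\to-\infty$ are $O(e^{(n-1)t})$. ∎

## 3. Forms of critical weight

A form has *weight* $z\in\mathbb C$ if it equals $e^{zt}\phi$, with $\phi$ a form on $M$. It is *polynomial* of weight $z$ if $\phi$ is allowed to depend polynomially on $t$. The operator $d$ preserves weights. The operators $d^*$ and $\square=dd^*+d^*d$ of the metric $\omega_0$ lower them by one.

Two $k$-forms $a,a'$ have *dual* weights if $z+\bar z'=k-n$. In that case $\langle a,a'\rangle\,\omega_0^n$ does not depend on $t$, and we denote its integral over $M$ by $(a,a')$. The operators $d$ and $d^*$ are adjoint for this pairing. Hence, on the *critical line* $\operatorname{Re}z=(k-n+1)/2$,
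$$(\square a,a)=(da,da)+(d^*a,d^*a).\tag{3.1}$$

**Lemma 3.1.** *For all $z$ outside a countable set, the following hold for forms of weight $z$.*

1. *Harmonic forms are closed and coclosed.*
2. *A harmonic form orthogonal to all harmonic forms of the dual weight is zero. In particular, a harmonic form which is exact, even as a current, is zero.*
3. *For every $a$ the equation $\square\eta=-d^*a$ has a solution, and then $d^*(a+d\eta)=0$.*

*Proof.* By (7.2), the kernels of $\square$ form a holomorphic vector bundle over the complement of a discrete set, and this complement is connected. Statement (1) holds on the critical line by (3.1), hence everywhere on this complement by analytic continuation. In local frames, the matrix of the pairing between dual weights is holomorphic in $z$. It is nondegenerate on the line $\operatorname{Re}z=(k-n)/2$, where each weight is its own dual. This gives (2).

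For (3), the form $d^*a$ is orthogonal to the harmonic forms of its dual weight, as these are closed. So $\eta$ exists by the Fredholm alternative. The form $d^*(a+d\eta)=-dd^*\eta$ is exact and coexact, hence zero by (2). ∎

The critical line for degree $n-1$ passes through $z=0$. This is why the next result concerns that degree.

**Proposition 3.2.** *Let $a$ be a closed $(n-1)$-form on $M$. There is a polynomial form $\eta$ of weight $0$ such that $a+d\eta$ is a finite sum of forms $\omega_0^j\wedge u$, where each $u$ is closed, $\omega_0$-primitive, of pure type, and polynomial of weight $-j$.*

*Proof.* By Lemma 3.1(3) and (7.2), there are forms $\eta_z$ of weight $z$, meromorphic near $z=0$, such that $F_z=e^{zt}a+d\eta_z$ is coclosed. We have $dF_z=-ze^{zt}\theta\wedge a$. So (3.1) gives $(\square F_z,F_z)=O(|z|^2)$ for imaginary $z$.

Split $F_z=\sum_\nu F_z^\nu$ by type and by the Lefschetz decomposition. This splitting is pointwise orthogonal, and it commutes with $\square$ because $\omega_0$ is Kähler. By (3.1) again,
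$$\sum_\nu(dF_z^\nu,dF_z^\nu)=O(|z|^2)$$
for imaginary $z$. Hence $z^{-1}dF^\nu_z$ is holomorphic at $0$, and $\operatorname{Res}_{z=0}z^{-1}F_z^\nu$ is a closed polynomial form. These residues add up to $a+d\eta$, with $\eta=\operatorname{Res}_{z=0}z^{-1}\eta_z$.

Each residue equals $\omega_0^j\wedge u$, with $u$ primitive of degree $n-1-2j$. Multiplication by $\omega_0^j$ is injective in degree $n-2j$, so $du=0$. ∎

**Lemma 3.3.** *Suppose $\rho$ is generic. Let $\Theta$ be a closed polynomial form of integer weight $m\ne0$. Then there is a smooth closed form on $N$ which equals $\Theta$ for $t\le0$ and vanishes for $t\gg0$.*

*Proof.* Let $R=\mathbb C[\Gamma]$, and let $\mathcal A$ be the complex of compactly supported forms on $K$. It is a complex of projective $R$-modules, homotopy equivalent to a finite free one. Let $B$ be the $R$-module of functions $e^{ms}P(s)$, with $P$ a polynomial of degree at most $l$. For large $l$, the map
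$$\xi\otimes\beta\longmapsto\sum_\gamma\gamma^*(\beta(s)\xi)$$
identifies $\mathcal A\otimes_RB$ with a complex of polynomial forms containing $\Theta$.

The module $B$ is supported at one of the characters $\rho^{\pm m}$. By genericity, the localization of $\mathcal A$ at that point is homotopy equivalent to a free complex with zero differential. So $H^*(\mathcal A)\otimes B\to H^*(\mathcal A\otimes B)$ is onto. Thus $\Theta$ is $dZ$ plus the image of a finite sum $\sum\xi_i\otimes\beta_i$, with each $\xi_i$ closed.

Now cut off $Z$ for large $t$, and each $\beta_i$ for large $s$. The result is still closed. It has the required properties because $t-s$ is bounded on the support of each $\xi_i$. ∎

## 4. Energy estimates

In this section $\rho$ is generic, $v$ is admissible, $\Omega=\Omega_v\ge\omega_0/2$, and $D=D(v)$. The norms $\|\cdot\|_\Omega$ and $\|\cdot\|_{\omega_0}$ are equivalent, though not uniformly in $v$. Let $\mathcal B^{p,q}$ be the $L^2$ closure of the forms $dd^c\psi$ of type $(p,q)$, with $\psi$ smooth and compactly supported.

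Let $p+q=n-1$. The pointwise Hodge-Riemann relations give a unit constant $\epsilon$ such that $Q(a,a')=\epsilon\int a\wedge\bar a'\wedge\Omega$ is a Hermitian form on $(p,q)$-forms, and
$$c\|a\|_\Omega^2\le Q(a,a)+C\|\Omega^2\wedge a\|^2_\Omega.\tag{4.1}$$
By Stokes' formula, $Q$ vanishes on $\mathcal B^{p,q}$.

**Lemma 4.1.** *Multiplication by $\Omega^2$ is an isomorphism $\mathcal B^{p,q}\to\mathcal B^{p+2,q+2}$.*

*Proof.* By (4.1), these operators are uniformly bounded below along the segment from $\omega_0$ to $\Omega$. By the method of continuity, it suffices to show that the image is dense when $\Omega=\omega_0$.

Let $h$ be an $L^2$ form of pure type and degree $n-3$ which annihilates the image. Then $\omega_0^2\wedge dd^ch=0$. The Fourier transform in $t$ decomposes $h$ into forms $h_z$ of weight $z$, with $\operatorname{Re}z=-3/2$. For almost every $z$, the current $dd^ch_z$ is closed, primitive and of pure type. It is therefore coclosed, hence harmonic and smooth. It is also exact, so it vanishes by Lemma 3.1. Thus $dd^ch=0$, and $h$ annihilates $\mathcal B^{p+2,q+2}$. ∎

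**Proposition 4.2.** *Let $u$ be a closed, $\omega_0$-primitive, polynomial $(p,q)$-form of weight $0$, with $p+q=n-1$. There is a form $r$, supported in $\{t\ge0\}$ and independent of $v$, such that $|r|^2_{\omega_0}\le Ce^{-3t/2}$ and, for some $e\in\mathcal B^{p,q}$,*
$$\|u+e-r\|_\Omega^2\le C(1+D).$$

*Proof.* Let $v_-$ be the value of $v$ for $t\ll0$. Then
$$\Omega^2\wedge u=dd^c\big((v-v_-)\,u\wedge(\Omega+\omega_0)\big).$$
The form in parentheses vanishes for $t\ll0$. Cutting it off on $N[\tau,\tau+1]$ changes its $dd^c$ by a form whose squared norm is $e^{-\tau}$ times a polynomial in $\tau$. So $\Omega^2\wedge u\in\mathcal B^{p+2,q+2}$. Lemma 4.1 gives $e$ with $\Omega^2\wedge(u+e)=0$.

Apply Lemma 3.3 to $\omega_0\wedge u$. Write the resulting closed form as $\omega_0\wedge u'$, and let $u^\flat$ be the $(p,q)$-part of $u'$. Then $u^\flat=u$ for $t\le0$, and $u^\flat=0$ for $t\ge t_0$, with $t_0$ fixed. Put $r=u-u^\flat$ and $f=u^\flat+e$. The bound on $r$ holds because $n-1\ge2$.

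We estimate the terms of (4.1) for $f$, using Lemma 2.4 throughout. First, $\|u^\flat\|^2_\Omega$ restricted to $\{t\ge0\}$ is at most $C(1+D)$. Next,
$$\Omega^2\wedge f=-(\Omega^2-\omega_0^2)\wedge r+\omega_0^2\wedge u^\flat,$$
and the last form is supported in $N[0,t_0]$. So $\|\Omega^2\wedge f\|_\Omega^2\le C(1+D)$.

The form $dd^c(u^\flat\wedge\bar u^\flat)$ is also supported in $N[0,t_0]$. Hence
$$Q(u^\flat,u^\flat)=\epsilon\int u^\flat\wedge\bar u^\flat\wedge\omega_0+\epsilon\int v\,dd^c(u^\flat\wedge\bar u^\flat)\le C(1+D).$$

Finally, $\bar e$ pairs to zero with the closed $L^2$ forms $\omega_0\wedge u'$ and $u\wedge dd^cv$. Therefore
$$|Q(u^\flat,e)|=\Big|\int r\wedge\bar e\wedge dd^cv\Big|\le CD^{1/2}\big(\|f\|_\Omega+(1+D)^{1/2}\big).$$
As $Q(e,e)=0$, inequality (4.1) gives $\|f\|_\Omega^2\le C(1+D)$. ∎

We turn to degree one. Let $b$ be a closed real 1-form on $M$. The equation $dd^c\omega^{n-1}=0$ gives
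$$\int_M d\theta^c\wedge\omega^{n-1}=-(n-1)\int_M\theta\wedge\theta^c\wedge\omega^{n-1}\ne0.$$
So, after adding to $b$ a multiple of $\theta$ and an exact form, we may assume
$$db^c\wedge\omega^{n-1}=0.\tag{4.2}$$

**Proposition 4.3.** *Assume (4.2). There is a form $r$, supported in $\{t\ge0\}$ and independent of $v$, such that $|r|_{\omega_0}\le C$ and, for some $f\in C_c^\infty(N)$,*
$$\|b+df-r\|^2_\Omega+\|df\|^2_{\omega_0}\le C(1+D).$$

*Proof.* Put $\Psi_j=\Omega^j\wedge\omega_0^{n-1-j}$. For $f\in C_c^\infty(N)$ and $p=b+df$, let
$$E_j(f)=\int\big(p\wedge p^c\wedge\Psi_j-b\wedge b^c\wedge\omega_0^{n-1}\big).$$
We claim that $\inf E_{j+1}\le\inf E_j$.

By (4.2), the form $db^c\wedge\Psi_j$ has compact support. By (2.2), $E_j$ then has a minimizer $f$ in the completion of $C_c^\infty(N)$ for the norm $\|df\|_{\omega_0}$. It solves $dp^c\wedge\Psi_j=0$, so its second derivatives along the leaves are locally $L^2$, and $\Delta f=0$ for $t\ll0$.

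Let $\psi(t)$ be a cutoff supported in this last region and equal to $1$ for $t\ll0$. The bounded functions $G_k=G/(1+G/k)$ satisfy $\Delta G_k\le-e^{-2t}(1+G/k)^{-2}$. Test the equation $\Delta f^2=2|df|^2$ against $\psi G_k$ and let $k\to\infty$. This gives
$$\int_{t\le0}\big(e^{-t}|df|^2_{\omega_0}+e^{-2t}f^2\big)\,\omega_0^n<\infty.$$
We can therefore cut off $f$ at both ends and smooth it. We obtain $f_k\in C_c^\infty(N)$ such that $E_j(f_k)\to\inf E_j$, and such that $\pi_k=d(b+df_k)^c$ satisfies $\pi_k\wedge\Psi_j\to0$ in $L^2$ on the support of $v$.

Now $dd^c(p\wedge p^c)=-(dp^c)^2$ for any closed $p$. Put $\Phi=\Omega^j\wedge\omega_0^{n-2-j}$. Integration by parts, whose boundary terms are $O(e^{(n-2)t})$, and Alexandrov's inequality (7.5) give
$$E_{j+1}(f_k)-E_j(f_k)=\int|v|\,\pi_k^2\wedge\Phi\le\int|v|\,\frac{(\pi_k\wedge\Psi_j)^2}{\omega_0^2\wedge\Phi}\longrightarrow0.$$
This proves the claim. Since $E_0(0)=0$, we can choose $f\in C_c^\infty(N)$ with $E_{n-1}(f)\le1$.

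Apply Lemma 3.3 to the closed form $b^c\wedge\omega_0^{n-1}$. Write the real part of the result as $(b^\flat)^c\wedge\omega_0^{n-1}$, and put $r=b-b^\flat$ and $q=b^\flat+df$. Then
$$E_{n-1}(f)=\tfrac1n\|q\|_\Omega^2+2\int q\wedge r^c\wedge\Omega^{n-1}+\int r\wedge r^c\wedge(\Omega^{n-1}-\omega_0^{n-1})+O(1).$$

The form $r^c\wedge\omega_0^{n-1}$ is closed, so $\int q\wedge r^c\wedge\omega_0^{n-1}=O(1)$. The second term is thus at most $C(1+D^{1/2}\|q\|_\Omega)$ in absolute value.

In the third term, the part of degree at least two in $dd^cv$ is bounded by $C\int\varrho^2\,\Omega^n$. After integration by parts, the linear part is bounded by $C\int_{t\ge0}e^{-2t}|v|\,\omega_0^n$. Both are at most $CD$ by Lemma 2.4.

Hence $\|q\|^2_\Omega\le C(1+D)$. The bound on $df$ follows from $\Omega^{n-1}\ge2^{1-n}\omega_0^{n-1}$. ∎

## 5. Kähler metrics on the leaves

We need to smooth bounded potentials. Call $v$ *weakly admissible* if it satisfies Definition 2.3 with smoothness replaced by the following: $v$ is bounded, Borel, and $\omega_0$-plurisubharmonic on every leaf. Such a $v$ comes with a Borel function $g\ge0$ such that $\Omega_v^n\ge g^n\omega_0^n$ on the leaves, and we use this $g$ to define $D(v)$. Lemma 2.4(1) remains true, since $\Delta v\ge n(g-1)$ by (7.3).

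Fix $A\ge4$, $L>0$ and $T$ with $e^T\ge C_1A$, where $C_1$ is a large constant. Cover $N[-L,T+6]$ by finitely many boxes $W_i'\Subset W_i$, each the product of a coordinate ball of $K$ and an interval in $s$. We take them from the $t$-translates of a fixed finite family, so that the multiplicity of the cover is bounded.

Let $k\ge0$ be a smooth kernel supported in $[-1,1]$, with $\int k=\int e^sk(s)\,ds=1$. Let $v^*$ be the average of the $s$-translates of $v$ against $k$. Then $\Omega_{v^*}$ is the average of the translates of $\Omega_v$, and $D(v^*)\le CD(v)$. Let $v_i$ and $\Omega_i$ be the convolutions of $v^*$ and $\Omega_{v^*}$ along the leaves of $W_i$, with a standard radial kernel of radius $\varepsilon$.

**Lemma 5.1.** *Fix also $D_0$. For all sufficiently small $\varepsilon$ the following holds. Let $v$ be weakly admissible and smooth on $\{t\ge T+2\}$, with $\Omega_v\ge\omega_0/2$, $D(v)\le D_0$, and $v\le-A-3$ on $\{t\le-L+2\}$. Then there is an admissible $\tilde v\ge-A$ such that:*

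1. *$\tilde v=-A$ for $t\le-L$, and $D(\tilde v)\le C(1+D_0)$;*
2. *at each point where $\tilde v>-A+1$ and $t\le T+4$, the form $2\Omega_{\tilde v}$ dominates a convex combination of those $\Omega_i$ for which $v_i\ge-A-2$.*

*Proof.* Let $\delta>0$ be small. By (7.4), for small $\varepsilon$ we have $v_i\ge v^*-\delta$, and $|v_i-v_j|\le\delta$ wherever $v_i\ge-A-2$. Choose smooth functions as follows.

- $\alpha_i:W_i\to[-1,0]$ equals $0$ on $W_i'$ and $-1$ near $\partial W_i$.
- $\kappa(t)$ is increasing, equals $0$ exactly for $t\le T+4$, equals $A+3$ for $t\ge T+5$, and has $|\kappa'|+|\kappa''|\le CA$.
- $\lambda(t)\in[0,1]$ equals $1$ for $t\le T+5$ and $0$ for $t\ge T+6$.

Let $\tilde v$ be the regularized maximum, with gap $\delta$, of the functions
$$\ell_i=v_i+4\delta\alpha_i-\delta-\kappa,\qquad v^*-5\delta\lambda,\qquad-A.$$
Call an entry *active* at a point if it is within $\delta$ of the maximum. Near $\partial W_i$, the entry $\ell_i$ is inactive, being dominated by another $\ell_j$ or by $-A$. The second entry is inactive for $t\le T+4$. So $\tilde v$ is smooth. It is nonpositive, equals $-A$ for $t\le-L$, and vanishes for $t\gg0$.

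The form $\Omega_{\tilde v}$ dominates a convex combination of the forms attached to the active entries. For $\ell_i$ this form is $\Omega_i-dd^c\kappa+O(\delta+\varepsilon)\omega$. We have $\pm dd^c\kappa\le\omega_0/8$ if $C_1$ is large. This gives positivity and (2).

It remains to bound the defect. If $\ell_i$ is active and $\kappa>0$, then either $0<\kappa\le6\delta$ or $v_i-v^*\ge\delta$. The first set has measure tending to $0$ with $\delta$. The second has measure tending to $0$ with $\varepsilon$, uniformly in $v$, because Lemma 2.4(1) bounds the $L^1$ norm of $dv^*$ on slabs.

Outside these sets we use the concavity of $\det^{1/n}$. For each active entry, the integrand of the defect is at most that of $v^*$, or its convolution, plus a uniformly small error on a fixed slab. Summing over the boxes gives (1). ∎

**Proposition 5.2.** *Let $\mu\ge0$ be bounded, measurable and compactly supported, with $\int\mu\,\omega_0^n\le1$. Let $A_0,\eta>0$. There is an admissible $v$ with*
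$$\Omega_v\ge\omega_0/2,\qquad D(v)\le C,\qquad v\le-A_0\ \text{ for }t\ll0,$$
*and such that $\mu\,\omega_0^n\le C\,\Omega_v^n$ outside a set of $\omega_0^n$-measure at most $\eta$. The constant $C$ depends only on $(M,\omega)$.*

*Proof.* By Lusin's theorem we may assume that $\mu$ is continuous, with integral at most $2$. Fix $\lambda>0$, and then $A'$ so large that $e^{-\lambda A'}\mu\le1$. Choose $\beta(t)$ increasing from $-A'$ to $0$ on an interval $[T_0,T_0+1]$ beyond the support of $\mu$. For large $T_0$ we have $\Omega_\beta>0$.

Let $L'$ be large. On each leaf, let $V$ be the largest $\omega_0$-plurisubharmonic function such that
$$\beta\le V\le0,\qquad V=-A'\ \text{ on }\{t<-L'\},\qquad\Omega_V^n\ge e^{\lambda V}\mu\,\omega_0^n.$$
It exists by (7.3), since $\beta$ satisfies these conditions. They pass to $L^1_{loc}$ limits as the leaf varies, so $V$ is upper semicontinuous on $N$ by Hartogs' lemma. Again by (7.3),
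$$\Omega_V^n=e^{\lambda V}\mu\,\omega_0^n\ \text{ on }\{V<0,\ t>-L'\},\qquad\Omega_V^n=\omega_0^n\ \text{ on }\{V=0\}.\tag{5.1}$$

We claim that $\{V<0\}$ has measure at most $3$ when $L'$ is large. Let $\psi_0(t)$ equal $1$ for $t\le0$ and $0$ for $t\ge1$. Since $dd^c\omega^{n-1}=0$,
$$\int\psi_0\,dd^cV\wedge\omega^{n-1}=\int(V+A')\,dd^c(\psi_0\,\omega^{n-1})\le CA'.$$
So the mass of $(\Omega_V+\omega_0)\wedge\omega^{n-1}$ on $\{t\le0\}$ is bounded independently of $L'$. Hence, for some $\tau\in(-L',-L'/2)$, its mass on $N[\tau-1,\tau+2]$ is $O(1/L')$.

Let $\psi(t)$ increase from $0$ to $1$ on $[\tau,\tau+1]$. The Chern-Levine-Nirenberg inequality gives
$$\int\psi\,(\Omega_V^n-\omega_0^n)=\int V\,dd^c\psi\wedge\sum_{j<n}\Omega_V^j\wedge\omega_0^{n-1-j}=O(1/L'),$$
with a constant depending on $A'$. By (5.1), the left side is at most $2-\int_{V<0}\psi\,\omega_0^n$. The measure of $\{t\le\tau+1\}$ tends to $0$, so the claim follows.

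Thus $V$ is weakly admissible, with $g^n=e^{\lambda V}\mu$ on $\{V<0\}$ and $g=1$ on $\{V=0\}$, and $D(V)\le3$. On $\{V=0\}$ we have $\mu\le1$ almost everywhere. By Lemma 2.4(1), the $L^1$ norm of $V$ on the support of $\mu$ is bounded independently of $\lambda$ and $A'$. So, for small $\lambda$, we have $g^n\ge\mu/2$ outside a set of measure $\eta/3$.

Apply Lemma 5.1 to $V/2$, with the function $(1+g)/2$, with $A=A'/2-3$, and with $L,T$ large. For large $A'$, Lemma 2.4(1) shows that $\tilde v>-A+1$ on the support of $\mu$ outside a set of measure $\eta/3$. As $\varepsilon$ and the support of $k$ shrink, the convolutions of $g$ converge to $g$ in $L^1_{loc}$. By (2) and concavity, $\Omega_{\tilde v}^n\ge c\,g^n\omega_0^n$ on the support of $\mu$ outside a further set of measure $\eta/3$. Take $v=\tilde v/2$, with $A\ge2A_0$. ∎

Since $\mu$ is arbitrary, duality turns the $L^2$ bound of Proposition 4.3 into a pointwise bound.

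**Proposition 5.3.** *Suppose $\rho$ is generic and $b$ satisfies (4.2). Let $A\ge4$ and $e^T=C_1A$. There are an admissible $v\ge-A$, equal to $-A$ for $t\ll0$, and $f\in C_c^\infty(N)$, such that*
$$D(v)\le C,\qquad\int e^{-t}f^2\,\omega_0^n\le C,$$
$$(b+df)\wedge(b+df)^c\le C\,\Omega_v\quad\text{on }\{v>-A+1,\ t\le T+4\}.$$

*Proof.* Proposition 5.2, with $\mu=0$, gives $v_0$ and $L$ such that $v_0\le-2A-6$ for $t\le-L+2$. Let $S$ be a slab containing the boxes $W_i$ with a margin of $2$.

Consider the convex set of triples $(v,f,p)$ in which:

- $v$ is admissible, with $\Omega_v\ge\omega_0/2$ and $D(v)\le C_2$;
- $f\in C_c^\infty(N)$ and $\|df\|_{\omega_0}\le C_2$;
- $p$ is a bounded measurable real 1-form on $S$.

For a measurable $\mu:S\to[0,1]$, put
$$J=\int_S\big(|p|^2_{\Omega_v}-C_3\big)\,\mu\,\omega_0^n+\int_S|b+df-p|_\omega\,\omega_0^n.$$
This is convex in the triple, and affine and weak-$*$ continuous in $\mu$.

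For suitable $C_2,C_3$, independent of $A$, we have $\inf J\le0$ for each $\mu$. This is clear for $\mu=0$. Otherwise, apply Proposition 5.2 to $\mu/\int\mu\,\omega_0^n$, and let $Z$ be the exceptional set. Take $f$ from Proposition 4.3, and let $p$ equal $b+df$ off $Z$ and $0$ on $Z$. The first integral is then nonpositive. The second tends to $0$ with the measure of $Z$, because $df$ is bounded in $L^2$.

By the minimax theorem (7.5), for every $\eta>0$ there is a triple with
$$\int_S\big(|p|^2_{\Omega_v}-C_3\big)_+\,\omega_0^n+\int_S|b+df-p|_\omega\,\omega_0^n\le\eta.$$
Replace $p$ by $0$ on the set where $|p|_{\Omega_v}^2>2C_3$, which has measure $O(\eta)$. Replace $v$ by $(v+v_0)/2$. Then average everything in $s$ against a fixed kernel $k$. On every leaf of every box we now have
$$b+df^*=p^*+q,\qquad p^*\wedge(p^*)^c\le4C_3\,\Omega_{v^*},\qquad\|q\|_{L^1}\le C_S\,\eta^{1/2},$$
where $C_S$ depends on $S$.

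Let $\tilde v$ be given by Lemma 5.1. Let $f_j$ be the convolution of $f^*$ in $W_j$ with radius $\varepsilon'$, a small fixed multiple of $\varepsilon$. Put $\tilde f=\sum\pi_jf_j$, where $(\pi_j)$ is a partition of unity on $N[-L,T+6]$ subordinate to the $W_j'$. The integral bound for $\tilde f$ follows from (2.2).

Let $x$ be a point where $v_i(x)\ge-A-2$, and let $\nu$ be $\varepsilon^2$ times the mean of $\operatorname{tr}_\omega\Omega_{v^*}$ on the ball of radius $\varepsilon$ about $x$. By (7.4), $\nu\to0$ with $\varepsilon$, uniformly. Near $x$, the kernel defining $f_j$ is at most $C$ times the kernel defining $\Omega_i$. Moreover, the constant extensions of a unit vector at $x$ in the two charts differ by $O(\varepsilon)$ on this ball. So the Cauchy-Schwarz and Poincaré inequalities give, at $x$,
$$(b+df_j)\wedge(b+df_j)^c\le C\,\Omega_i+\epsilon_1\omega,\qquad|f_j-f_{j'}|^2\le\epsilon_1,$$
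where $\epsilon_1\le C_S(\nu+\varepsilon^2+\varepsilon^{-4n}\eta)$.

The choice of $\varepsilon$ does not depend on the triple. So we may fix $\varepsilon$ first and $\eta$ second, and make $\epsilon_1$ as small as we wish. Since $\Omega_i\ge\omega_0/4$, we get $(b+d\tilde f)\wedge(b+d\tilde f)^c\le C\,\Omega_i$ at $x$. By Lemma 5.1(2), the pair $(\tilde v,\tilde f)$ is as required. ∎

## 6. The cup product with the Lee class

**Theorem 6.1.** *Let $M$ be a compact strict LCK manifold of dimension $n\ge3$, whose dilation character is generic. Then*
$$\int_M\theta\wedge b\wedge a\wedge a'=0$$
*for all closed forms $b,a,a'$ of degrees $1$, $n-1$, $n-1$.*

*Proof.* We may assume that $b$ is real and satisfies (4.2). The integral is $\operatorname{fl}(b\wedge a\wedge a')$. Decompose $a$ and $a'$ by Proposition 3.2.

A term $\omega_0^j\wedge u$ with $j\ge1$ contributes no flux. Indeed, by Lemma 3.3, $u$ agrees for $t\le0$ with a closed form vanishing for $t\gg0$, and the flux may be computed in either region. So it suffices to show that $\operatorname{fl}(b\wedge u\wedge u')=0$ for $u,u'$ as in Proposition 4.2.

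Let $A\ge4$, and take $T,v,f$ from Proposition 5.3. Put
$$v'=\frac v4+\frac{v^2}{16A},\qquad\Omega=\Omega_{v'}.$$
Then $\Omega=(1-\vartheta)\omega_0+\vartheta\,\Omega_v+(8A)^{-1}dv\wedge d^cv$, with $1/8\le\vartheta\le1/4$. Hence $v'$ is admissible, and
$$\Omega\ge\omega_0/2,\qquad D(v')\le C,\qquad|dv|^2_\Omega\le CA.$$
Moreover, $|b+df|_\Omega\le C$ on $\{v>-A+1,\ t\le T+4\}$.

Let $\zeta:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[\frac34,\infty)$. For $j=0,1,2$, let $\psi_j(t)$ decrease from $1$ to $0$ on $[T+j,T+j+1]$. Then $|d\psi_j|^2_\Omega\le C/A$. Define
$$\chi_0=\zeta(-v/A),\qquad\chi_1=(1-\psi_0)\,\zeta(f^2/A),$$
$$\chi=\psi_2\big(1-(1-\chi_0)(1-\chi_1)\big),\qquad\hat b=b+d(\psi_1f).$$
The function $\chi$ equals $1$ for $t\ll0$ and $0$ for $t\gg0$. We claim that, on the set $Y=\{d\chi\ne0\}$,
$$|d\chi|_\Omega\le CA^{-1/2},\qquad|\hat b|_\Omega\le C.\tag{6.1}$$

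The terms $d\chi_0$ and $d\psi_2$ satisfy the first bound everywhere. The term $d\chi_1$ enters $d\chi$ only where $\chi_0<1$ and $T\le t\le T+3$. There $v>-3A/4$, so $|df|_\Omega\le C$, and the first bound follows.

For the second bound, note that $\hat b=b$ when $t\ge T+2$. At a point of $Y$ with $t<T+2$, both $\chi_0$ and $\chi_1$ are less than $1$. So $|b+df|_\Omega\le C$ there, and $f^2\le A$ if $d\psi_1\ne0$. This proves (6.1).

Apply Proposition 4.2 to $u$ and $u'$ with the potential $v'$, obtaining $e,r$ and $e',r'$. The form $d\chi\wedge\hat b$ is closed and compactly supported, and $e,e'$ are $L^2$ limits of exact forms. Therefore
$$\operatorname{fl}(b\wedge u\wedge u')=\int d\chi\wedge\hat b\wedge(u+e)\wedge(u'+e').$$
By (6.1) and Proposition 4.2,
$$|\operatorname{fl}(b\wedge u\wedge u')|\le CA^{-1/2}\Big(1+\int_{Y\cap\{t\ge0\}}e^{-3t/2}\,\Omega^n\Big).$$

By Lemma 2.4(2), we may replace $\Omega^n$ by $\omega_0^n$ in the last integral. On $Y$ we have $|v|\ge A/2$ or $f^2\ge A/2$. So this integral is at most
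$$\frac2A\int_{t\ge0}e^{-3t/2}\,(|v|+f^2)\,\omega_0^n,$$
which is bounded by Lemma 2.4(1) and Proposition 5.3. The flux is thus $O(A^{-1/2})$, and $A$ is arbitrary. ∎

**Theorem 6.2.** *Let $M$ be a compact strict LCK manifold of dimension $n\ge2$, homotopy equivalent to a compact Kähler manifold $X$. Then $n$ is even, $n\ge4$, and $b_1(M)=2$.*

*Proof.* A compact surface with even $b_1$ is Kähler [Bu], so $n\ge3$ by Vaisman's theorem. By Lemma 2.2, Theorem 6.1 applies.

On $X$, represent the Lee class by $\phi+\bar\phi$, with $\phi\ne0$ holomorphic. Let $b=i(\bar\phi-\phi)$, and let $h$ be a Kähler form. If $n$ is odd, take $a=a'=h^{(n-1)/2}$. The product in Theorem 6.1 is then $\pm2i\int_X\phi\wedge\bar\phi\wedge h^{n-1}\ne0$, a contradiction.

Let $n$ be even, and suppose $b_1\ge4$. If $\phi\wedge\psi\ne0$ for some holomorphic 1-form $\psi$, we get the same contradiction from $a=\psi\wedge h^{(n-2)/2}$ and $a'=\bar a$.

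Otherwise, by the Castelnuovo-de Franchis theorem, $\phi$ comes from a curve $\Sigma$ of genus at least $2$, onto which $X$ maps with connected fibres. Passing to finite covers, we may assume that the genus is at least $3$. For $\operatorname{Re}z\ne0$, the image of $H^1(\Sigma,L_{\rho^z})$ is a subspace of $H^1(M,L_{\rho^z})$ of dimension at least $4$. The cup product vanishes on it, because $H^2(\Sigma,L_{\rho^{2z}})=0$.

Choose $z$ so that Lemma 3.1 applies to both $z$ and $2z$. Represent this subspace by harmonic forms of weight $z$. Their components of pure type are closed. After conjugating if necessary, two of these forms have independent $(1,0)$-parts $\phi_1,\phi_2$. The form $\phi_1\wedge\phi_2$ is closed and holomorphic, hence harmonic. As the $(2,0)$-part of an exact form, it is orthogonal to the harmonic forms of the dual weight. So it vanishes.

Thus $F=\phi_2/\phi_1$ is a nonconstant meromorphic function on $M$, and $dF\wedge\phi_1=0$. Resolve its indeterminacy, and remove finitely many fibres, including the one over $\infty$, so that $F$ becomes a proper submersion. Let $K^\circ$ be the corresponding part of the modified cover. It is connected.

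On $K^\circ$ we have $\phi_1=\xi\,dF$, where $\xi\not\equiv0$ is locally constant on the fibres and $\gamma^*\xi$ is $\rho(\gamma)^z\xi$ or its analogue with $\bar z$. So a component of a fibre on which $\xi\neq0$ has trivial stabilizer in $\Gamma$. By local triviality the same holds for every component, and all of them are compact.

We finish as in [OPV]. The volume of these components, for the pull-back of $e^w\omega$, is locally constant, hence constant, and it is positive. But $\gamma$ multiplies it by $\rho(\gamma)^{n-1}$. So $\rho$ is trivial, a contradiction. ∎

This proves the Theorem of the Introduction.

**Example 6.3.** No complex structure on a real torus $T^{2n}$, $n\ge2$, carries a strict LCK metric. The same holds on $T^2\times Y$, where $Y$ is any compact Kähler manifold of positive even complex dimension. The complex structure is not assumed to be related to the product structure.

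**Remark 6.4.** The argument does not reach the homotopy type of $T^2\times\mathbb{CP}^{n-1}$ for even $n\ge4$. There the nonzero product $\theta\,b\,h^{n-1}$ cannot be split into factors of the degrees required by Theorem 6.1.

**Remark 6.5.** The table collects the status of the forms of Vaisman's conjecture discussed above. In it $M$ is compact and strict, of dimension $n\ge2$.

| Statement | Status | Reason |
|---|---|---|
| Some $b_{2k+1}(M)$ is odd | False | [OT] |
| $n$ odd $\Rightarrow$ $M$ has no Kähler homotopy type | True | Theorem 6.2 |
| $b_1\ne2$ $\Rightarrow$ $M$ has no Kähler homotopy type | True | Theorem 6.2 |
| Rank $\ge3$ $\Rightarrow$ $M$ has no Kähler homotopy type | True | The rank is at most $b_1$ |
| $n\ge4$ even and $b_1=2$ $\Rightarrow$ $M$ has no Kähler homotopy type | Not decided here | Remark 6.4 |

## 7. Analytic and topological background

**(7.1) Jump loci.** For a compact Kähler manifold $X$, each set $\{\sigma:\dim H^k(X,L_\sigma)\ge j\}$ in $\operatorname{Hom}(\pi_1(X),\mathbb C^*)$ is a finite union of torsion translates of subtori [Wa]. The statement with unitary translates is due to Arapura [Ar].

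**(7.2) Holomorphic families.** Near any parameter, a holomorphic family $P_z$ of elliptic operators on a compact manifold reduces to a finite matrix of holomorphic functions, by the Lyapunov-Schmidt procedure. So the kernels form a holomorphic bundle off a discrete set. Also, if $f_z$ is holomorphic and $P_z\eta=f_z$ is solvable for all but countably many $z$, there is a meromorphic germ of solution at any given point.

**(7.3) Bounded plurisubharmonic functions.** We use the Bedford-Taylor calculus and the Chern-Levine-Nirenberg inequality [BT, De]. We need three further facts.

- For bounded plurisubharmonic $\psi$, the inequality $(dd^c\psi)^n\ge g^n\,dV$ is equivalent to $\operatorname{tr}(H\,dd^c\psi)\ge ng$ for all positive Hermitian matrices $H$ of determinant $1$, with $dV$ suitably normalized [GLZ]. So it survives averaging and bounded $L^1_{loc}$ limits.
- Subsolutions of $(dd^c\psi)^n=e^{\lambda\psi}\mu\,dV$, with $\mu\ge0$ continuous, are stable under maxima and increasing limits. The Dirichlet problem for this equation is solvable on balls [BT, Ce]. Hence the upper envelope of the subsolutions below an obstacle is a subsolution, and it solves the equation where it lies strictly below the obstacle.
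- If $\psi\le\varphi$ with $\varphi$ smooth, then $(dd^c\psi)^n=(dd^c\varphi)^n$ on $\{\psi=\varphi\}$ [DT]. This is stated there on compact Kähler manifolds. The local version follows by extending both functions from a ball to projective space.

**(7.4) Smoothing.** A regularized maximum with gap $\delta$ is a smooth convex increasing function, lying between $\max$ and $\max+\delta$. It commutes with adding constants and depends only on the entries within $\delta$ of the largest one [De, Chapter I, §5].

The following estimate is the argument of [BK]. Let $\psi\le C$ be plurisubharmonic on a fixed ball about $x$, and suppose that its convolution of radius $\varepsilon$ is at least $-A$ at $x$. The function $m(r)=\sup_{B(x,r)}\psi$ is convex and increasing in $\log r$. So its slope for $r=O(\varepsilon)$ is $O(A/|\log\varepsilon|)$. By Harnack's inequality, the convolutions of radius $\varepsilon$ in any two fixed charts differ from $m(\varepsilon)$ by $O(A/|\log\varepsilon|)$. By Jensen's formula, the same bound holds for $\varepsilon^2$ times the mean of the Laplacian of $\psi$ on $B(x,\varepsilon)$.

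**(7.5) Two convexity results.** Let $\pi$ be a real $(1,1)$-form, $\omega_0$ a positive one, and $\Phi$ a product of $n-2$ positive ones. Alexandrov's inequality for mixed discriminants states that
$$(\pi^2\wedge\Phi)(\omega_0^2\wedge\Phi)\le(\pi\wedge\omega_0\wedge\Phi)^2.$$

Let $J(x,\mu)$ be convex in $x$, which ranges over a convex set. Let it be concave and upper semicontinuous in $\mu$, which ranges over a compact convex set. Then $\inf_x\max_\mu J=\max_\mu\inf_xJ$ [Fa].
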